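# Comment on closed-form solutions of the three-dimensional Ising model with commensurate couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Conjectured solutions of the three-dimensional Ising model have been refuted one at a time, and the recent general obstructions to a closed form for its zero-field free energy require independent or generic couplings. We prove that for couplings in the ratio 1:2:2, and for an explicit one-seventh of all rational ratios, this free energy satisfies no algebraic differential equation in the temperature. For these models no integral of Onsager's type, with any number of angles and any differentially algebraic weights, can be exact.

---

Ising [1] found the free energy of a chain of spins to be an elementary function. Onsager [2] expressed that of the square lattice in zero field as a double integral of a logarithm. A formula of the same kind for the simple cubic lattice has been sought ever since.

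One candidate, due to Zhang [3], is a fourfold integral containing three weight functions. Wu, McCoy, Fisher and Chayes [4], and Perk [5], showed that the weights adopted in [3] contradict the high-temperature expansion. Such a comparison does not exclude better weights, since any finite number of coefficients can be fitted.

Guttmann and Enting [6] proposed a test for whole classes of formulas, based on the poles of anisotropic series coefficients. Tu [7] has now proved that the cubic free energy obeys no linear differential equation with polynomial coefficients when the couplings are independent or in generic ratios. Li, Li, Qi and Sun [8] excluded nonlinear equations for independent couplings; see also [9], and [10] for nonzero field. However, a given magnet has fixed couplings, and these obstructions need not survive when only the temperature varies. Prescribed rational ratios are left open in [7]. For equal couplings, [8] excludes equations of order at most two for the free energy, and linear equations for its exponential, but leaves open whether the free energy itself obeys a linear equation. Here we exclude all equations, linear or not and of every order, for an explicit family of rational ratios.

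We consider the nearest-neighbor model on the simple cubic lattice in zero field, with couplings $K=J/k_BT$, $K'$, $K''$ and free energy $f$ per site. A function of $T$ is *differentially algebraic* if some nonzero polynomial in $T$, the function and finitely many of its derivatives vanishes identically. This class contains the algebraic, elementary, elliptic, hypergeometric and Painlevé functions. It is closed under arithmetic, composition, inversion, differentiation and indefinite integration. Our result is the following.

**Theorem.** *Let*
$$K=m\kappa,\qquad K'=m'\kappa,\qquad K''=m''\kappa,\qquad \kappa\propto 1/T, \tag{1}$$
*where $m,m',m''$ are positive integers, $m$ is odd, and $m',m''$ are odd multiples of the same power $2^a$, $a\ge1$. Then the high-temperature free energy is not a differentially algebraic function of $T$.*

The same then holds for the partition function per site, the energy and the specific heat, on every interval to which they continue analytically. Allowing permutations of the axes, the fraction of coprime triples covered is $3\cdot\frac12\cdot\frac87\sum_{a\ge1}4^{-a-1}=\frac17$. They include $1:2:2$ and the nearly isotropic ratios $(2n+1):2n:2n$.

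The idea is that $\tanh2\kappa=2\tanh\kappa/(1+\tanh^2\kappa)$ contains a factor 2. Under (1), the expansion about decoupled chains therefore converges 2-adically. Its terms have poles at roots of unity, and the difficulty is to show that different orders do not cancel. We isolate one residue of the full sum and prove that, to leading 2-adic order, it comes from a single lattice tree. We then show that the surviving singularities are too many for a differential equation.

Several ingredients have earlier sources. The tree amplitude (9) below, and the description of the highest poles by hard-core hopping, are due to Tu [7]; see also [8]. We rederive what we need. Ising series were reduced modulo 2 and its powers in [8, 11]. The exponential form of the eigenvector is in the spirit of Kirkwood and Thomas [12]. The principle that a $p$-adic differential equation permits only finitely many singular residue discs goes back to Dwork and Robba [13], and we prove the version required here.

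We begin with the expansion about decoupled chains. Put $q=\tanh^2K$, $U'=\tanh^2K'$ and $U''=\tanh^2K''$. At high temperature
$$-f/k_BT=\ln(2\cosh K\cosh K'\cosh K'')+\phi,\qquad \phi=\sum_{N\ge1}\phi_N(q;U',U''), \tag{2}$$
where $\phi_N$ is a symmetric homogeneous polynomial of degree $N$ in $U',U''$.

To compute $\phi_N$, take a periodic square cross-section $\Lambda$ of odd side. Write $\tanh K'=\alpha'w$ and $\tanh K''=\alpha''w$, and let $w_e$ be the corresponding weight of a bond $e$ of $\Lambda$. The transfer matrix acts on functions $\psi(S)$ of the even subsets $S\subset\Lambda$. We call $k=|S|/2$ the *level* of $S$. Let $\sigma_e$ replace $S$ by its symmetric difference with $e$, and put
$$X=\prod_e(1+w_e\sigma_e),\qquad Q=\mathrm{diag}(q^{-k}),\qquad \Delta=Q-1,\qquad \Delta_k=q^{-k}-1 .$$
These matrices are symmetric for the pairing $\langle\psi,\psi'\rangle=\sum_S\psi(S)\psi'(S)$. The relevant eigenvalue $\lambda=1+O(w^2)$ is defined by
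$$X\psi=\lambda Q\psi,\qquad \psi(\emptyset)=1. \tag{3}$$
By the standard linked-cluster expansion, any given coefficient in $w$ of $|\Lambda|^{-1}\ln\lambda$ equals that of $\phi$ once $\Lambda$ is large.

Equation (3) says that $\lambda=(X\psi)(\emptyset)$ and that, on nonempty sets,
$$\psi=\Delta^{-1}(X-1)\psi-(\lambda-1)(1+\Delta^{-1})\psi .$$
Iteration shows that $\psi(S)=O(w^k)$. It also shows that $2^N\phi_N$ is a polynomial of degree at most $2N$ in the $\Delta_k^{-1}$ with $k\le2N$, whose numerical coefficients have odd denominators. The factor $2^N$ absorbs the even denominators of the logarithm.

We now impose (1) and use the variable $x=\sinh^2\kappa$. We have $\sinh^22\kappa=4x(1+x)$. For odd $n$,
$$\frac{\sinh n\kappa}{\sinh\kappa}=1+2\sum_{i=1}^{(n-1)/2}\cosh2i\kappa\equiv n\pmod{4\mathbb Z[x]},$$
so that $\sinh^2n\kappa\in x(1+8\mathbb Z[x])$. It follows that $U''/U'\equiv1\pmod 8$, and hence
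$$q\equiv\frac{x}{1+x}\pmod 2,\qquad U'=U(1-4\delta),\qquad U''=U(1+4\delta),\qquad U=4^ax(1+x)\,u. \tag{4}$$
Here $u$ and $\delta$ are ratios of integer polynomials with denominators $\equiv1\pmod2$, and $u\equiv1\pmod 2$. Thus the $N$th term of (2) is divisible by $2^N$. Keeping $N$ terms and taking a common denominator gives our first statement.

**(I)** *Modulo $2^N$, the series $\phi(x)$ equals a ratio of integer polynomials of degree $O(N^3)$ whose denominator has constant term 1.*

Next we localize at a root of unity. Let $D\ge32$ be a power of 2, put
$$j=D+1,$$
and let $\zeta$ be any primitive $j$th root of unity over the 2-adic numbers. Let $v$ be the valuation on the unramified ring $\mathbb Z_2[\zeta]$, with $v(2)=1$. Since $j$ is odd, $1-\zeta^k$ is a unit unless $j$ divides $k$.

Put $x_0=\zeta/(1-\zeta)$ and $z=x-x_0$. Let $\mathcal R=\mathbb Z_2[\zeta][[z]]$. Let $\mathcal E$ be the ring of series $\sum_{n\in\mathbb Z}c_nz^n$ with $c_n\in\mathbb Z_2[\zeta]$ and $v(c_n)\to\infty$ as $n\to-\infty$. Any element of $\mathcal E$ that is nonzero modulo 2 is invertible. By (I), $\phi$ therefore has an expansion in $\mathcal E$. A differential equation for $\phi$ with integer coefficients holds for this expansion too, because it holds modulo $2^N$ for the rational approximants.

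By (4), $U/4^a$ is a unit of $\mathcal R$, and so is $\Delta_k$ unless $j$ divides $k$. The element
$$t=\Delta_j=q^{-j}-1$$
has a simple zero modulo 2. It can thus replace $z$ as the coordinate in both $\mathcal R$ and $\mathcal E$, and $t=0$ corresponds to $q=\zeta$. Our main task is to show that $\phi\notin\mathcal R$.

For this purpose we return temporarily to independent variables $w,\alpha',\alpha''$. Identify a vector $\psi$ with $\sum_S\psi(S)\prod_{i\in S}h_i$, where the $h_i$ commute and $h_i^2=0$. If $\psi(\emptyset)=1$ we may write $\psi=e^C$. The coefficients $c_S$ of $C$ are cumulants, so the $c_S$ and the $\psi(S)$ are integer polynomials in one another. Define $\tilde C$, without constant term, by $Xe^C=\mathrm{const}\cdot e^{\tilde C}$.

**(II)** *If $c_S$ is divisible by $2^{k-1}w^{2k-1}$ for every $S$ of level $k\ge1$, then so is $\tilde c_S$.*

It suffices to apply one factor of $X$, on a bond $e=\{1,2\}$. Write $C=C_0+h_1C_1+h_2C_2+h_1h_2C_{12}$ and $Y=C_{12}+C_1C_2$. Then $e^C=e^{C_0}(1+h_1C_1+h_2C_2+h_1h_2Y)$, and $\sigma_e$ exchanges $1$ with $h_1h_2$ and $h_1$ with $h_2$. The new components are therefore
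$$C_0'=C_0+\ln(1+w_eY)-\mathrm{const},\qquad C_1'=\frac{C_1+w_eC_2}{1+w_eY},$$
$$C_{12}'=\frac{(1+w_e^2)C_{12}+w_e(1+Y^2-C_1^2-C_2^2)}{(1+w_eY)^2}, \tag{5}$$
and similarly $C_2'$.

Let $\mathcal A$ be the ring of even elements whose coefficients of degree $2k$ in $h$ are divisible by $2^kw^{2k}$. Let $\mathcal B$ be the $\mathcal A$-module of odd elements whose coefficients of degree $2k+1$ are divisible by $2^kw^{2k+1}$. The hypothesis gives $C_1,C_2\in\mathcal B$ and $C_{12}\in w\mathcal A$. Now $2\mathcal B\mathcal B\subset\mathcal A$. Moreover the square of any element of $\mathcal B$ lies in $\mathcal A$, because its monomials square to zero. Hence
$$Y^2\in\mathcal A,\qquad YC_1,\ YC_2\in\mathcal B,\qquad (1+w_eY)^2\in1+w\mathcal A .$$
It follows that $C_{12}'\in w\mathcal A$ and $C_i'-C_i\in w\mathcal B$ for $i=1,2$. Writing the logarithm as half that of $(1+w_eY)^2$ gives $C_0'-C_0\in\frac12\mathcal A$. This proves (II).

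The same formulas determine the lowest-order terms, of order $w^{2k-1}$ at level $k$. On these terms (5) reduces to
$$C\longmapsto C+w_eh_1h_2(1-C_1^2)(1-C_2^2). \tag{6}$$
This rule builds *odd trees*, by which we mean trees of lattice bonds with all degrees equal to 1 or 3. An odd tree with $2k$ vertices has $2k-1$ bonds, $k-1$ trivalent vertices and $k+1$ leaves.

Take $\alpha'=\alpha''=1$, and generate the solution of (3), as a series in $q$, by repeating $C\mapsto Q^{-1}\tilde C$. Let the *age* $n_e\ge0$ of a bond be the number of factors $Q^{-1}$ applied since it was added. A trivalent vertex is formed, with a factor $-2$, when the last of its three bonds is added. Each $Q^{-1}$ multiplies a tree by $q^k$, and $k$ is its number of bonds minus its number of trivalent vertices. So the coefficient of $w^{2k-1}$ in $\tilde c_S$ is
$$(-2)^{k-1}\sum_\tau\ \sum_{\{n_e\}}q^{\,\sum_en_e-\sum_y\min_{e\ni y}n_e}, \tag{7}$$
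where $\tau$ runs over the odd trees with vertex set $S$, and $y$ over the trivalent vertices of $\tau$.

To evaluate the sum, root $\tau$ at a leaf. For a branch with $\ell$ leaves whose first bond has age $n$, let $g(n)$ be the sum over its other ages, and put $G(n)=\sum_{n'\ge n}g(n')$. A single bond has $g(n)=q^n$. A branch that splits into branches with $\ell_1$ and $\ell_2$ leaves has
$$g(n)=q^n\Big[G_1(0)G_2(0)+(1-q)\sum_{i=1}^nq^{-i}G_1(i)G_2(i)\Big]. \tag{8}$$
By induction, $g(n)$ is a combination of $q^n,\dots,q^{\ell n}$ with denominators $1-q^i$, $i<\ell$. For $k=j$, only the top term of the whole tree produces a pole at $\zeta$ when summed over $n$. Its coefficient is read off from (8). We find that $1-q^j$ times (7) takes the value $2^{j-1}A(S)$ at $q=\zeta$, where
$$A(S)=\sum_\tau\gamma_\tau,\qquad \gamma_\tau=\prod_y\frac{(1-\zeta)\,\zeta^{\ell_1+\ell_2-1}}{(1-\zeta^{\ell_1})(1-\zeta^{\ell_2})(1-\zeta^{\ell_1+\ell_2-1})}. \tag{9}$$
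All exponents here lie between 1 and $j-1$, so $\gamma_\tau$ is a 2-adic unit. By (7) it depends only on $\tau$ as an abstract tree. These are the only properties of $\gamma_\tau$ we shall use.

Let $H$ be the hopping matrix on sets of $2j$ sites, which moves one point to a vacant neighboring site. For large $\Lambda$ define
$$M_j=|\Lambda|^{-1}\langle A,H^{2D}A\rangle .$$
Let $4^{j-1}u_s$ denote the principal part in $t$ of the coefficient of $w^{4j-2+s}$ in $\phi$. Only even $s$ occur.

**(III)** *We have $u_s=0$ for $s<0$. Every $u_s$ is a polynomial in $\alpha',\alpha''$ with coefficients in $\mathcal E$. For $s\le2D$ its pole has order at most $s+1$. When $\alpha'=\alpha''=1$, the coefficient of $t^{-2D-1}$ in $u_{2D}$ is $M_j$, and $t^{2D}u_{2D+2}\in\mathcal R+4\mathcal E$.*

To prove this we construct an approximate eigenvector without singularities. Equation (3) is equivalent to $\Delta_kc_S=\tilde c_S-c_S$. Impose this only for $k<j$, and put $c_S=0$ for $k\ge j$. The $\Delta_k$ involved are units of $\mathcal R$, and $\tilde C-C$ carries a factor $w$. Iteration from $C=0$ therefore gives a unique solution over $\mathcal R$, and it has the divisibility stated in (II).

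Put $\psi_0=e^C$, $\lambda_0=(X\psi_0)(\emptyset)$ and $\epsilon=2^{j-1}w^{2j-1}$. If $E$ is the part of $\tilde C$ at levels $k\ge j$, the residual is
$$R=X\psi_0-\lambda_0Q\psi_0=\lambda_0\,(Q\psi_0)\,(e^E-1).$$
Thus $R(S)$ vanishes for $k<j$ and is divisible by $\epsilon w^{k-j}$ for $k\ge j$. By (6), the lowest term of $\tilde c_S-c_S$ involves only the lowest terms at smaller levels. At level $j$ it is therefore the same as for the exact solution, where $\tilde c_S-c_S=(1-q^j)\tilde c_S$. So for $\alpha'=\alpha''=1$ the value of $R(S)/\epsilon$ at $w=t=0$ is $A(S)$.

On nonempty sets write $\lambda_0Q-X=\Delta-V$, with inverse
$$\Gamma=\sum_{r\ge0}\Delta^{-1}(V\Delta^{-1})^r. \tag{10}$$
The entries of $V$ have coefficients in $\mathcal R$. Between levels $k$ and $k'$ they are divisible by $w^{\max(1,|k-k'|)}$. Within a level, the term of order $w$ is a hop.

Write the exact solution as $\psi=\psi_0+\chi$, $\lambda=\lambda_0+\mu$. Then $(\lambda_0Q-X)\chi+\mu Q\psi=R$. Restricting this to nonempty sets, and pairing it with $\psi_0$, we obtain
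$$\chi=\Gamma(R-\mu Q\psi),\qquad \mu\langle\psi_0,Q\psi\rangle=\langle R,\psi\rangle .$$
Hence $\mu=O(\epsilon w^j)$ and $\chi=O(\epsilon)$, where $O$ here denotes divisibility over $\mathcal E$. Define
$$\nu=\langle\psi_0,Q\psi_0\rangle,\qquad \rho=\langle R,\psi_0\rangle,\qquad \beta=\langle R,\Gamma Q\psi_0\rangle,\qquad F=\langle R,\Gamma R\rangle .$$
We have $\nu=1+O(w^2)$, $\rho,\beta=O(\epsilon w^j)$ and $F=O(\epsilon^2)$. Substituting for $\chi$ gives $\mu(\nu+2\beta)=\rho+F+O(\epsilon^2w^{2j+2})$. With $\lambda_1=\lambda_0+\rho/\nu$, it follows that
$$\ln\lambda=\ln\lambda_1+\frac{F-2\rho\beta/\nu}{\nu\lambda_1}+O(\epsilon^2w^{2j+2}). \tag{11}$$
The denominators of the higher terms of the logarithm are absorbed by the extra powers of $\epsilon$. Since $\ln\lambda_1$ has no principal part and $|\Lambda|$ is odd, the first two assertions of (III) follow.

For the rest we need the orders $s\le2j=2D+2$ relative to $\epsilon^2$. The term $\rho\beta$ first enters at $s=2j$. At that order the paths of (10) contributing to $\beta$ descend strictly from level $j$, so the pole is at most simple.

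Now expand $F$ by (10) into paths of sets, with an order in $w$ assigned to each factor. A path that reaches level $2j$ or above has $s\ge2j$. Equality requires that it rise strictly to level $2j$ and then fall strictly. Since $\Delta_{2j}=t(t+2)$, its weight then lies in $t^{-3}(t+2)^{-1}\mathcal R$. After multiplication by $t^{2D}$, this lies in $\mathcal R+4\mathcal E$.

Any other path has weight in $t^{-p}\mathcal R$, where $p\le s+1$ is its number of visits to level $j$. Equality holds only if the path consists of $s$ hops. This gives the bound on the pole and its leading coefficient $M_j$.

Finally, a path with $p\ge2D+1$ and $s\le2D+2$ contains a hop. At most two of the eight point symmetries of $\Lambda$ fix a hop. For $\alpha'=\alpha''=1$ such paths therefore occur in families of four or eight with equal weights. This completes the proof of (III).

We come now to the step that prevents cancellation.

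**(IV)** *$M_j$ is 8 times a 2-adic unit.*

We work in $\mathbb Z^2$, with sums over configurations taken modulo translations. Let an odd tree with $2j=2D+2$ vertices have width $W$ and height $W'$. We need three geometric facts.

(a) *$W+W'\le D+3$.* The subtree joining four extreme vertices has at least $W+W'+1$ vertices. All but at most six of them have degree 2 in the subtree, and each of those has its own further neighbor outside it. Hence $2j\ge2(W+W'+1)-6$.

(b) *If the tree has a horizontal mirror, then $W\le3D/4+1$.* The vertices on the mirror form a subtree in which, by parity, each has exactly one neighbor. So there are either none or two adjacent ones. Every gap between columns, with at most one exception, is thus crossed by at least two bonds. Each of the $D$ trivalent vertices meets a vertical bond. Counting bonds gives $2D+1\ge2W-1+D/2$.

(c) *A tree with vertices on a horizontal mirror has no vertical mirror.* Otherwise it would consist of one bond and four congruent branches. Each branch has odd size, so $2j\equiv6\pmod8$, which is false.

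Let $L$ be the matrix that makes one point *jump* a distance $D$ along an axis to a vacant site. Modulo 2, sets of $2j$ sites form a basis of an exterior power, on which $H$ is the derivation induced by the one-particle adjacency matrix. In characteristic 2 the square of this derivation is induced by the square of that matrix. Since $D$ is a power of 2,
$$H^D\equiv L\pmod2. \tag{12}$$
We claim that in fact
$$M_j=\sum_S(H^DA)(S)^2\equiv\sum_S(LA)(S)^2\pmod{16}. \tag{13}$$
The summands agree modulo 4 by (12). This suffices for sets whose orbit under the point group has size 4 or 8. It remains to treat a set $S$ whose symmetry group $\Sigma$ has order at least 4. We show that $(H^DA)(S)$ and $(LA)(S)$ are then both divisible by 4.

Each is a sum of $\gamma_\tau$ over pairs consisting of a tree $\tau$ and a history of moves from $\tau$ to $S$. The group $\Sigma$ acts on these pairs. An element $g\ne1$ can fix a pair only if it is the reflection in a lattice line, say a horizontal one, that is a mirror of $\tau$ and contains all the moves. In that case $\Sigma$ also contains a vertical mirror $g'$.

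A single jump along this line cannot lead from such a tree to $S$. Indeed, by (b) the displaced point would lie at least $D/4-1$ beyond all the others, while each of the others is within distance 2 of another. Such a set has no vertical mirror. So $\Sigma$ acts freely on the pairs contributing to $(LA)(S)$.

For $(H^DA)(S)$, stabilizers have order at most 2, so only the case $|\Sigma|=4$ needs attention. By (c), the trees in the pairs fixed by $g$ occur in couples $\tau,g'\tau$ with equal contributions. For each such tree the number of histories along the line is even, by the one-dimensional form of (12) and the absence of a jump. These pairs thus contribute a multiple of 4. The remaining pairs lie in free orbits, and (13) is proved.

The right side of (13) is the sum of $A(S)A(S')$ over all sequences of two jumps leading from $S$ to $S'$. Both sets must carry trees, so every point of $S'$ is within distance 2 of $S$. By (a), the net effect cannot be to move one point a lattice distance $2D$, nor to move one point horizontally and another vertically. Two cases remain.

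In the first case $S'=S$. The number of sequences is $8j-2\pi(S)$, where $\pi(S)$ counts the pairs of points of $S$ separated by $D$ along an axis. Modulo 2 we have $\sum A(S)^2\equiv\sum\gamma_\tau^2$. This is even, because a quarter turn fixes no tree with an odd number of bonds. So the term $8j$ contributes zero modulo 16.

The other term is $-4\sum A(S)^2$, summed over sets containing $(0,0)$ and $(D,0)$. A path of length $p$ in an odd tree forces at least $2p$ vertices. The path joining these two points has even length, so it is straight. Each of its interior vertices has a vertical neighbor, and this accounts for all but two points of $S$.

Call a column $i$, with $2\le i\le D-2$, *good* if it and both adjacent columns contain exactly two points of $S$. There are at least two good columns. The off-axis point of a good column is a leaf of every odd tree on $S$. Reflecting it in the axis therefore preserves $A(S)$, and it also preserves the column counts. Doing this in the first two good columns groups the sets in fours. Hence the first case contributes zero modulo 16.

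In the second case two different points make parallel jumps to sites outside $S$. The order of the jumps, the interchange of $S$ and $S'$, and the choice of axis each give a factor 2. Thus
$$M_j\equiv8\sum A(S)A(S')\pmod{16}. \tag{14}$$
The sum runs over unordered pairs $\{S,S'\}$ together with two horizontal segments of length $D$ matching $S\setminus S'$ to $S'\setminus S$. We need it only modulo 2, so we keep only configurations invariant under both a horizontal and a vertical mirror.

Suppose the horizontal mirror preserves $S$. Since $S$ has width at least $D-2$, no tree on $S$ is symmetric, by (b), and $A(S)$ is even. We may therefore assume that this mirror exchanges $S$ and $S'$, and hence exchanges the two segments. Place the origin where the mirrors cross, and put $d=D/2$. Then, for some $y>0$,
$$S=S_0\cup\{(d,y),(-d,-y)\},$$
where $S_0$ has both mirrors. We have $A(S')=A(S)$. As $S$ is centrally symmetric, only centrally symmetric trees contribute to $A(S)$ modulo 2.

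The center of such a tree cannot be a vertex, whose degree would be even. Since $d$ is an integer, it is the midpoint of a vertical bond, and the rows lie at half-integer heights. Removing that bond leaves two halves of $2d+1$ vertices each. In one half, the path from column 0 to $(d,y)$ has at least $d$ bonds, and every vertex on it except possibly the last carries a side branch. This already uses $2d+1$ vertices. So the path is straight, $y=\frac12$, and every side branch is a single leaf.

The columns of $S$ strictly between $-d$ and $d$ are symmetric about the horizontal mirror. If the leaf attached to $(0,\frac12)$ were $(-1,\frac12)$, column 1 would contain three points, which is impossible. That leaf is therefore $(0,\frac32)$. The leaf attached to $(i,\frac12)$ must then be $(i,-\frac12)$ for $1\le i<d$. These choices do define a centrally symmetric odd tree $\tau_*$, with
$$S_0=\{(i,\pm\tfrac12):|i|<d\}\cup\{(0,\pm\tfrac32)\}.$$
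Exactly one tree survives, so $M_j\equiv8\gamma_{\tau_*}^2\pmod{16}$. This proves (IV).

We can now restore the physical couplings (4). The $N$th term of (2) is $U^N\phi_N(q;1-4\delta,1+4\delta)$, with $N=2j-1+s/2$. By the symmetry of $\phi_N$, only powers of $16\delta^2$ occur.

Consider the coefficient of $t^{-1}$ in $t^{2D}\phi$, in units of $4^{j-1}4^{a(3j-2)}$. By (III), the terms with $s<2D$ contribute nothing. The term $s=2D$ contributes a unit times $M_j$, modulo 16. The term $s=2D+2$ has one factor 4 from $U$ and another from (III), or from $16\delta^2$. All later terms have a factor 16 from $U^2$. By (IV) the total is nonzero, and its valuation is exactly
$$2(j-1)+2a(3j-2)+3 .$$

Let $b=\sum_{p\ge1}b_pz^{-p}$ be the principal part of $\phi$ in $z$, and put $v(b)=\min_pv(b_p)$. This is the largest $n$ for which $\phi\in\mathcal R+2^n\mathcal E$. We have just bounded it from above, and (III) bounds it from below. With a constant $B\ge1$ independent of $j$ and $\zeta$,
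$$j\le v(b)\le Bj,\qquad v(b_p)\ge2v(b)\quad\text{for }p>Bj. \tag{15}$$
For the last inequality, note that modulo $2^{2v(b)}$ only the terms of (2) with $N=O(j)$ matter. Each is a sum of products of $O(j)$ factors $\Delta_k^{-1}$ with $k=O(j)$, and each such $\Delta_k$ has a zero of bounded order modulo 2. Expanding these factors in powers of 2 produces poles of order $O(j)$.

It remains to show that (I) and (15) exclude a differential equation. By the closure properties it suffices to treat $\phi(x)$. Suppose that
$$P(x,\phi,\phi',\dots,\phi^{(r)})=0 .$$
Since $\phi$ has rational Taylor coefficients, we may take $P$ to have integer coefficients. Choose it of least total degree in $\phi$ and its derivatives, with $\phi^{(r)}$ actually occurring. Let $P_i$ be the partial derivative of $P$ with respect to $\phi^{(i)}$. By minimality the series $P_r(\phi)$ is nonzero. Let $2^e$ be the largest power of 2 dividing it.

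Take $j$ large, and put $n=\lceil\ln^2j\rceil$, $N=n^2$ and $\partial=d/dx$. By (I) there are integer polynomials $g,l_0,\dots,l_r$ of degree $O(N^3)$, with $g(0)=1$, such that $l_i\equiv gP_i(\phi)\pmod{2^N}$. Put $\mathcal L=\sum_il_i\partial^i$.

Divide each of the $r+1$ operators $l_r^{\,rn}\partial^{in}$, $0\le i\le r$, on the right by $\mathcal L$. The quotients and remainders have coefficients in $\mathbb Z[x]$. The remainders have order less than $r$ and degree $O(nN^3)$ in $x$, so they are linearly dependent. Hence
$$l_r^{\,rn}\sum_{i=0}^ra_i\partial^{in}=\mathcal M\mathcal L,\qquad \mathcal M\in\mathbb Z[x][\partial], \tag{16}$$
where the $a_i$ are integer polynomials of degree $O(nN^3)$, not all divisible by 2.

These degrees are bounded by a power of $\ln j$. On the other hand there are at least $\sqrt j$ primitive roots $\zeta$, and their points $x_0$ are distinct modulo 2. We can therefore choose $\zeta$ so that $l_r$ is $2^e$ times a unit of $\mathcal R$, and each nonzero $a_i$ is $2^{e_i}$ times a unit of $\mathcal R$. At least one $e_i$ is zero.

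Write $\phi=\phi_++b$ with $\phi_+\in\mathcal R$, and put $\mathcal L_+=g\sum_iP_i(\phi_+)\partial^i$. Taylor's formula for $P$ gives
$$\mathcal L_+b\in\mathcal R+2^{2v(b)}\mathcal E .$$
By (15) this remains true when the terms of $b$ with $p>Bj$ are dropped, as we now do. Also $\mathcal L_+-\mathcal L\in2^N\mathcal R[\partial]$, because $v(b)\ge j\ge N$. Apply $\mathcal M$ and use (16). For some $\mathcal Z\in\mathcal R[\partial]$ of order at most $rn$, we find that the principal part $b^*$ of
$$\sum_ia_i\partial^{in}b+2^{N-ern}\mathcal Zb \tag{17}$$
is divisible by $2^{2v(b)-ern}$.

For a finite principal part $c=\sum c_pz^{-p}$ and $0<\eta<1$, define $v_\eta(c)=\min_p[v(c_p)-\eta p]$. Multiplying by an element of $\mathcal R$ and taking the principal part cannot decrease $v_\eta$. For a unit it therefore preserves $v_\eta$. Furthermore
$$\partial^iz^{-p}=\pm\,i!\binom{p+i-1}{i}z^{-p-i}.$$
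By the formulas of Legendre and Kummer, the numerical factor has valuation $i+O(\ln j)$ for $p\le Bj$ and $i\le rn$. The principal part of the $i$th term of the sum in (17) thus has
$$v_\eta=v_\eta(b)+e_i+(1-\eta)in+O(\ln j).$$

Choose $\eta$ between $1/(4B)$ and $1/(2B)$ so that the numbers $e_i+(1-\eta)in$ differ pairwise by at least $\theta n$. This is possible for a small constant $\theta>0$ depending only on $r$ and $B$, since each pair excludes an interval of length at most $2\theta$. As $n/\ln j\to\infty$, one term has strictly smallest $v_\eta$. That value is at most $v_\eta(b)+O(n)$, because some $e_i$ vanishes. The last term of (17) has $v_\eta\ge v_\eta(b)+n^2-O(n)$ and cannot interfere. Consequently
$$v_\eta(b^*)\le v(b)+O(n).$$
But $b^*$ has a pole of order at most $Bj+rn$, so its divisibility gives
$$v_\eta(b^*)\ge2v(b)-j/2-O(n).$$
Since $v(b)\ge j$, these inequalities are contradictory for large $j$. The theorem is proved.

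We return finally to the conjecture discussed in [4]. Both Onsager's formula and the fourfold integral of [3] have the form
$$-f/k_BT=y(T)+y'(T)\int_{[0,2\pi]^n}\ln\Pi\;d\omega,\qquad \Pi=\sum_{\mathbf k}y_{\mathbf k}(T)\,e^{i\mathbf k\cdot\omega}>0, \tag{18}$$
with a finite sum over $\mathbf k\in\mathbb Z^n$. *For the couplings (1), no representation (18) holds on any interval of sufficiently high temperatures, for any $n$, if the functions $y,y',y_{\mathbf k}$ are analytic and differentially algebraic.*

Indeed, these functions and their derivatives generate a field $\mathbb F$ of finite transcendence degree over $\mathbb C$. All $T$-derivatives of $\ln\Pi$ lie in the ring $\mathbb F[e^{\pm i\omega_1},\dots,e^{\pm i\omega_n},1/\Pi]$. Modulo $\omega$-derivatives, which integrate to zero, this ring is the top algebraic de Rham cohomology of a smooth affine variety over $\mathbb F$. Such cohomology is finite-dimensional in characteristic zero [14]. The integral therefore satisfies a linear differential equation over $\mathbb F$. This would make $f$ differentially algebraic, contrary to the theorem.

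In summary, for the ratio 1:2:2 and all the other ratios (1), the free energy of the simple cubic Ising model obeys no algebraic differential equation in the temperature. For these models the failure found in [4] cannot be repaired by adding angles or by choosing other weights among the differentially algebraic functions. The proof uses the factor 2 in the transverse couplings in an essential way. It does not settle the remaining rational ratios, among them the isotropic one.
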